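\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kx}{\mathcal{X}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The CM locus of a twistor line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine the fibres with complex multiplication in the twistor space of a K3 surface or a hyperk\"ahler manifold, for an arbitrary K\"ahler class. Their endomorphism fields all have the same maximal totally real subfield. Either there are at most four such fibres, or they lie on a great circle and are dense in finitely many arcs of it, or every algebraic fibre has complex multiplication. A K3 surface with complex multiplication has a K\"ahler class of the last kind if and only if its Picard number is at least eight. This corrects and extends a theorem of Huybrechts.
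\end{abstract}

\maketitle

Let $X$ be a complex K3 surface or, more generally, an irreducible compact hyperk\"ahler manifold. A K\"ahler class $\omega$ on $X$ determines a twistor space $\kx\to\PP^1\simeq S^2$. The fibre over the north pole is $X$, and fibres over antipodal points are complex conjugate. For an algebraic fibre $\kx_t$, let $K_t$ be the field of Hodge endomorphisms of the transcendental part $T(\kx_t)\subset H^2(\kx_t,\QQ)$. We embed it into $\CC$ by its action on $H^{2,0}(\kx_t)$, and we write $K_t^0=K_t\cap\RR$ for its maximal totally real subfield. The fibre has \emph{complex multiplication} (CM) if $K_t$ is a CM field and $\dim_{K_t}T(\kx_t)=1$. The set of these $t\in S^2$ is the \emph{CM locus}.

The study of this set was begun by Huybrechts. His main theorem \cite[Thm.\ 0.1]{HuyCM} concerns a K3 surface with CM and the class $\omega={\rm c}_1(L)$ of an ample line bundle. It asserts that all algebraic fibres off the equator have CM, and that they have the same field $K^0_t$. We drop all hypotheses on $X$ and $\omega$ and decide when these two conclusions hold.

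\begin{thm}\label{thm:main}
Consider the twistor space of any $X$ with respect to any K\"ahler class $\omega$.
\begin{enumerate}
\item[{\rm (i)}] The field $F=K_t^0\subset\RR$ is the same for all fibres with CM. In particular, these fibres have the same Picard number.
\item[{\rm (ii)}] The twistor space is of exactly one of the following types.
\begin{enumerate}
\item[{\rm (a)}] The CM locus consists of $0$, $2$, or $4$ points.
\item[{\rm (b)}] The CM locus is a dense subset of a non-empty finite union of open arcs of one great circle.
\item[{\rm (c)}] Every algebraic fibre has CM, and the CM locus is dense in $S^2$.
\end{enumerate}
\item[{\rm (iii)}] If $X$ has CM, then the type is {\rm (c)} if and only if, after rescaling $\omega$,
\begin{equation}\label{eqn:omega}
\omega\in\NS(X)\otimes F\quad\text{and}\quad(\omega.\tau\omega)=0\ \text{ for all embeddings }\tau\ne\id\text{ of }F.
\end{equation}
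\end{enumerate}
\end{thm}

Thus, three CM fibres that are not on a common great circle force CM on all algebraic fibres, and no equator has to be removed. For $F=\QQ(\sqrt D)$, condition (\ref{eqn:omega}) says that $\omega=x+\sqrt D\,y$ with $x,y\in\NS(X)_\QQ$ and $(x.x)=D\,(y.y)$.

A rational class satisfies (\ref{eqn:omega}) only if $F=\QQ$. So Theorem \ref{thm:main} contradicts \cite[Thm.\ 0.1]{HuyCM} for K3 surfaces of Picard number less than $20$, and that theorem is in fact false in this range. Section \ref{sec:ample} confirms this by a direct computation and locates the gap in its proof. Both of its conclusions can be recovered by replacing the polarization with a suitable irrational class in the ample cone. The next result says exactly when, and shows that all the cases above with non-empty CM locus occur.

\begin{thm}\label{thm:K3}
Let $S$ be a K3 surface with CM and Picard number $\rho$.
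\begin{enumerate}
\item[{\rm (i)}] There is a K\"ahler class on $S$ of type {\rm (c)} if and only if $\rho\geq8$. These classes are then dense in the ample cone of $S$.
\item[{\rm (ii)}] There is always a K\"ahler class with exactly two CM fibres. There is one with exactly four CM fibres if and only if $\rho\leq16$.
\item[{\rm (iii)}] There is a K\"ahler class of type {\rm (b)} if $4\leq\rho\leq18$, and none if $\rho=20$.
\end{enumerate}
Moreover, every totally real field of degree ten is the field $F$ of a K3 surface with CM and $\rho=2$ that has a K\"ahler class of type {\rm (b)}.
\end{thm}

We do not know whether type (b) occurs on \emph{every} K3 surface with CM and $\rho=2$. Our last result describes the algebraic fibres without any reference to complex multiplication.

\begin{thm}\label{thm:generic}
For any $X$ and $\omega$ there is a totally real number field $E\subset\RR$, contained in $K_t$ for all algebraic fibres, with the following properties.
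\begin{enumerate}
\item[{\rm (i)}] One has $K_t^0=E$ for all algebraic fibres outside a finite set and $k$ great circles, where $3\cdot2^{k-1}\leq b_2(X)$. For K3 surfaces, $k\leq3$.
\item[{\rm (ii)}] Unless the type is {\rm (c)}, the algebraic fibres with $K_t=E$ are dense in $S^2$.
\end{enumerate}
If $\omega$ is rational, then $E=\QQ$.
\end{thm}

The proofs compare the positive three-space of the twistor line with its conjugates under ${\rm Aut}(\CC)$. The eigenspace decomposition behind this is due to Zarhin \cite{Zarhin}. The description of Hodge structures with endomorphisms by trace forms is taken from van Geemen \cite{vG} and from Bayer-Fluckiger, van Geemen, and Sch\"utt \cite{BGS}. For $F\ne\QQ$, the very general fibre of a K3 twistor space of type (c) is a non-projective surface with real multiplication, as studied in \cite{BGS2}. For earlier work on deformations of Hodge endomorphisms see \cite{Schlickewei}. The results of \cite{HuyCM} were developed further in \cite{HuyBr,Vigano}, always for rational classes.

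\medskip

\noindent{\bf Outline:} Section \ref{sec:review} recalls what is needed about twistor spaces. Section \ref{sec:Hodge} expresses complex multiplication through the conjugates of a positive plane (Proposition \ref{prop:CM}). In Section \ref{sec:locus} we classify the CM planes in a positive three-space. The Hodge theoretic form of Theorem \ref{thm:main} consists of Propositions \ref{prop:same} and \ref{prop:three} and Corollary \ref{cor:NS}. Section \ref{sec:generic} deals with arbitrary algebraic planes. In Section \ref{sec:K3} we return to geometry, discuss ample classes, and construct the K\"ahler classes of Theorem \ref{thm:K3}.

\section{Twistor spaces and positive three-spaces}\label{sec:review}

Put $V=H^2(X,\QQ)$ and $b=b_2(X)$. The intersection form, or the Beauville--Bogomolov form in higher dimensions, is denoted $(~.~)$ and has signature $(3,b-3)$. If $\sigma$ spans $H^{2,0}(X)$, then
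$$W=\langle{\rm Re}(\sigma),{\rm Im}(\sigma),\omega\rangle_\RR\subset V_\RR$$
is positive definite. The base of the twistor space is the unit sphere $S^2\subset W$. For $t\in S^2$, the real part of $H^{2,0}(\kx_t)\oplus H^{0,2}(\kx_t)$ is the plane $P_t=t^\perp\cap W$, see \cite[Sec.\ 3.F]{HKLR} and \cite[Sec.\ 1]{HuyInv}. So planes in $W$ correspond to pairs of antipodal points, and the planes through a given line correspond to a great circle.

By the projectivity criterion \cite[Thm.\ 3.11 and Erratum]{HuyInv}, the fibre $\kx_t$ is algebraic if and only if $P_t$ is orthogonal to a rational class of positive square. In this case, $T(\kx_t)$ is the smallest subspace of $V$ whose real span contains $P_t$, and its orthogonal complement is $\NS(\kx_t)_\QQ$.

\section{Hodge structures of K3 type: Conjugates and endomorphisms}\label{sec:Hodge}

Until the end of Section \ref{sec:generic}, $V$ is any $\QQ$-vector space of dimension $b$ with a symmetric bilinear form of signature $(3,b-3)$.

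\subsection{Conjugates and eigenspaces}\label{sec:eigen}
The group $G={\rm Aut}(\CC)$ acts on $V_\CC$ through the coefficients, and $(gx.gy)=g(x.y)$. For a finitely generated field $k\subset\CC$ we put $G_k={\rm Aut}(\CC/k)$. Its fixed field is $k$. Every subspace of $V_\CC$ has a smallest field of definition $k$, which is finitely generated, and its stabilizer is $G_k$. If the subspace has only finitely many conjugates, then $k$ is a number field.

For a real subspace $U\subset V_\RR$ we write $gU$ for $g(U_\CC)$. We denote by $V(U)\subset V$ the smallest rational subspace with $U\subset V(U)_\RR$. Then $V(U)_\CC=\sum_{g\in G}gU$.

Let $F\subset\RR$ be a totally real number field. The letter $\tau$ always denotes an embedding $F\hookrightarrow\RR$. If $U$ is defined over $F$, we put $U(F)=U\cap(V\otimes F)$ and let $U^\tau$ be the real span of $\tau(U(F))$. Thus $gU=U^\tau_\CC$ when $g|_F=\tau$.

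\begin{definition}
A non-degenerate subspace $0\ne U\subset V_\RR$ is an \emph{$F$-eigenspace} if it is defined over $F$ and $U^\tau\perp U$ for all $\tau\ne\id$.
\end{definition}

In this situation the $U^\tau$ are pairwise orthogonal and $V(U)_\RR=\bigoplus U^\tau$. The map $u\mapsto\sum_\tau\tau u$ is an isomorphism
\begin{equation}\label{eqn:trace}
U(F)\xrightarrow{\ \sim\ }V(U),
\end{equation}
under which the form on $V(U)$ becomes $\Tr_{F/\QQ}(u.u')$. Through (\ref{eqn:trace}) the field $F$ acts on $V(U)$ by self-adjoint endomorphisms, with $f\in F$ acting on $U^\tau$ as $\tau(f)$. Conversely, suppose that $F$ acts by self-adjoint endomorphisms on a non-degenerate subspace $0\ne V'\subset V$. Then the subspace $U\subset V'_\RR$ on which every $f$ acts as the scalar $f$ is an $F$-eigenspace with $V(U)=V'$.

\subsection{The endomorphism field}
A positive plane $P\subset V_\RR$ is called \emph{algebraic} if it is orthogonal to some $v\in V$ with $(v.v)>0$. Equivalently, $V(P)$ is non-degenerate with exactly two positive directions. Let $\sigma,\bar\sigma$ span the two isotropic lines in $P_\CC$. Then $V(P)$ is an irreducible Hodge structure of K3 type with $(2,0)$-part $\CC\sigma$.

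By \cite{Zarhin}, see also \cite[Ch.\ 3]{HuyK3}, the action on $\sigma$ identifies its endomorphism algebra with a totally real or CM field $K_P\subset\CC$, and taking adjoints corresponds to complex conjugation. We put $F_P=K_P\cap\RR$. An algebraic plane is a \emph{CM plane} if $K_P$ is a CM field of degree $\dim V(P)$.

\begin{lem}\label{lem:conj}
Let $P$ be an algebraic plane and $g\in G$.
\begin{enumerate}
\item[{\rm (i)}] If $(g\sigma.\bar\sigma)\ne0$, then $g$ is the identity on $K_P$. If $(g\sigma.\sigma)\ne0$, then $g$ is complex conjugation on $K_P$.
\item[{\rm (ii)}] If $g\notin G_{F_P}$, then $gP\perp P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi$ be a Hodge endomorphism with $\varphi(\sigma)=\lambda\sigma$. As $\varphi$ is rational, $\varphi(g\sigma)=g(\lambda)\,g\sigma$. Its adjoint multiplies $\bar\sigma$ by $\lambda$ and $\sigma$ by $\bar\lambda$. This gives (i). If $\lambda$ is real, then $\varphi$ is self-adjoint and acts as $\lambda$ on $P$ and as $g(\lambda)$ on $gP$. This gives (ii).
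\end{proof}

\subsection{Complex multiplication}

\begin{prop}\label{prop:CM}
Let $F\subset\RR$ be totally real. A positive plane $P$ is a CM plane with $F_P=F$ if and only if $P$ is an $F$-eigenspace and $P^\tau$ is negative definite for all $\tau\ne\id$. In this case, $K_P=F\bigl(\sqrt{-\det P(F)}\bigr)$.
\end{prop}

\begin{proof}
If $P$ is a CM plane with $F_P=F$, then $\dim_FV(P)=2$. The eigenspace containing $P$ is therefore $P$ itself. The other eigenspaces are orthogonal to $P$ inside $V(P)_\RR$, and hence negative definite.

Conversely, the conditions imply that $V(P)$ has signature $(2,2[F:\QQ]-2)$, so $P$ is algebraic. Choose an orthogonal basis $e,u$ of $P(F)$ with squares $a_0,a_1$. The $F$-linear map $j$ with $je=a_0u$ and $ju=-a_1e$ is skew-adjoint, and $j^2=-a_0a_1$ is totally negative. Regard $j$ as an endomorphism of $V(P)$ via (\ref{eqn:trace}). It preserves every $P^\tau$ and, being skew-adjoint, the two isotropic lines in $P_\CC$. So the CM field $F(j)$ acts by Hodge endomorphisms. Its degree is $\dim V(P)$, and hence it equals $K_P$.
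\end{proof}

\section{Hodge theory of the CM locus}\label{sec:locus}

We fix a positive three-space $W\subset V_\RR$ and let $\kc$ be the set of CM planes contained in $W$.

\subsection{The field of a twistor line}
Consider the set
$$\Sigma=\{g\in G\mid gW\text{ is not orthogonal to }W\}.$$

\begin{lem}\label{lem:E}
The group generated by $\Sigma$ is $G_E$ for a totally real number field $E\subset\RR$, and $M=\sum_{g\in G_E}gW$ is the complexification of an $E$-eigenspace. For every plane $P\subset W$, the resulting action of $E$ on $V(W)$ preserves $V(P)$. If $P$ is algebraic, then $E\subset F_P$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group generated by $\Sigma$, and put $M=\sum_{g\in\Gamma}gW$. By the definition of $\Sigma$, the spaces $hM$, $h\in G/\Gamma$, are pairwise orthogonal. Their sum $V(W)_\CC$ is non-degenerate, because $V(W)^\perp\subset W^\perp$ is negative definite. So each $hM$ is non-degenerate and the sum is direct. It follows that $\Gamma$ has finite index and is the stabilizer of $M$. Hence $\Gamma=G_E$, where the number field $E$ is the field of definition of $M$.

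Complex conjugation $c$ lies in $\Sigma$, so $E\subset\RR$. If $h\notin\Gamma$, then $hM\subset W^\perp_\CC$, and thus $(x.\bar x)<0$ for $0\ne x\in hM$. So $chM$ is not orthogonal to $hM$. This means $ch\Gamma=h\Gamma$, that is, $h(E)\subset\RR$. The first assertion follows.

An element $0\ne f\in E$ acts on $W$ as the scalar $f$. So the real span of $fV(P)$ contains $P$, which forces $fV(P)=V(P)$. Since $f$ is self-adjoint, it also preserves the orthogonal complement of $P$. Hence it is a Hodge endomorphism of $V(P)$ when $P$ is algebraic.
\end{proof}

If $W$ contains a rational vector $v\ne0$, then $v\in gW$ for all $g$. In this case, $\Sigma=G$ and $E=\QQ$.

\subsection{Pairs of planes}
Two distinct planes in $W$ meet in a line and span $W$. This has two consequences.

\begin{prop}\label{prop:same}
The field $F_P$ is the same for all $P\in\kc$.
\end{prop}

\begin{proof}
Let $P_1,P_2\in\kc$ have fields $F_1,F_2$. The intersection $P_1\cap P_2$ contains a vector $x\ne0$ with coordinates in the totally real field $F_1F_2$. So $gx$ is real for every $g\in G$. Suppose that $g\in G_{F_1}\setminus G_{F_2}$. By Proposition \ref{prop:CM}, the vector $gx$ lies in the positive plane $P_1$ and also in a negative definite conjugate of $P_2$, which is impossible. Hence $G_{F_1}\subset G_{F_2}$, and $F_1=F_2$ by symmetry.
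\end{proof}

If $\kc\ne\varnothing$, we call this common field $F$ and put $d=[F:\QQ]$. If $|\kc|\geq2$, then $W$ is defined over $F$.

\begin{lem}\label{lem:pencil}
For $g\in G$, let $Z_g$ be the set of planes $P\subset W$ with $gP\perp P$.
\begin{enumerate}
\item[{\rm (i)}] If $L$ is the intersection of two distinct planes in $Z_g$, then $L\perp gW$ and $gL\perp W$.
\item[{\rm (ii)}] If $g\in\Sigma$, then all planes in $Z_g$ contain a common line.
\end{enumerate}
\end{lem}

\begin{proof}
The line $L=P_1\cap P_2$ is orthogonal to $gP_1+gP_2=gW$, and $gL$ is orthogonal to $P_1+P_2=W$. If the planes in $Z_g$ have no common line, then three of them have intersection zero. Their pairwise intersections span $W$, so $W\perp gW$ by (i).
\end{proof}

\subsection{The three types}

\begin{prop}\label{prop:three}
Exactly one of the following holds.
\begin{enumerate}
\item[{\rm (a)}] $|\kc|\leq2$.
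\item[{\rm (b)}] One has $E\subsetneq F$, and there are a basis $e,u_1,u_2$ of $W(F)$ and a non-empty finite union of open intervals $\Omega\subset\PP^1(\RR)$ such that
$$\kc=\bigl\{\langle e,xu_1+yu_2\rangle_\RR\bigm|[x:y]\in\PP^1(E)\cap\Omega\bigr\}.$$
\item[{\rm (c)}] $W$ is an eigenspace for some totally real field.
\end{enumerate}
In case {\rm (c)} this field is $E=F$, and for a plane in $W$ it is equivalent to be algebraic, to be a CM plane, and to be defined over $F$.
\end{prop}

\begin{proof}
Suppose first that $W$ is an eigenspace for a totally real field $k$. Then $\Sigma=G_k$, so $k=E$. Let $P\subset W$ be a plane. If $P$ is defined over $E$, then it is an $E$-eigenspace whose other conjugates lie in the negative definite space $W^\perp$. So $P$ is a CM plane with $F_P=E$. In general, $V(P)$ is an $E$-subspace of $V(W)$ by Lemma \ref{lem:E}. By (\ref{eqn:trace}), it equals $V(U)$ for a subspace $P\subset U\subset W$ defined over $E$. If $P$ is not defined over $E$, then $U=W$ and $P$ is not algebraic. This proves the last assertion. It also shows that the three cases exclude each other.

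Now suppose that $W$ is not an eigenspace and that $|\kc|\geq3$. As $W$ is defined over $F$, there is an element $g\in\Sigma\setminus G_F$. Since $\kc\subset Z_g$, all CM planes contain a common line. It is spanned by some $e\in W(F)$. We can choose $u_1,u_2\in W(F)\cap e^\perp$ such that
$$\langle e,u_1\rangle_\RR,\qquad\langle e,u_2\rangle_\RR,\qquad\langle e,u_1+u_2\rangle_\RR$$
are three distinct CM planes. Let $\tau\ne\id$. Each of $u_1$, $u_2$, $u_1+u_2$ is orthogonal to its image under $\tau$, and so
$$c_\tau\coloneqq(u_1.\tau u_2)=-(u_2.\tau u_1).$$
Together with Lemma \ref{lem:pencil} (i), this gives
\begin{equation}\label{eqn:pairing}
(w.\tau w')=c_\tau\,\bigl(x\,\tau(y')-y\,\tau(x')\bigr)
\end{equation}
for $w=ze+xu_1+yu_2$ and $w'=z'e+x'u_1+y'u_2$ in $W(F)$. Hence $\Sigma$ consists of $G_F$ and of all extensions of the embeddings $\tau\neq\id$ with $c_\tau\ne0$. Therefore
$$E=\{f\in F\mid\tau(f)=f\text{ whenever }c_\tau\ne0\},$$
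which is a proper subfield of $F$.

Every CM plane has the form $P=\langle e,xu_1+yu_2\rangle_\RR$ with $[x:y]\in\PP^1(F)$. By (\ref{eqn:pairing}), such a plane is an $F$-eigenspace if and only if $[x:y]\in\PP^1(E)$. It remains to decide, for $x,y\in E$ and $\tau\ne\id$, when $P^\tau$ is negative definite. If $c_\tau=0$, this is automatic, because $W^\tau\subset W^\perp$. If $c_\tau\ne0$, then $P^\tau$ has the orthogonal basis $\tau e$, $x\tau u_1+y\tau u_2$. The first vector is negative, since $e$ lies in a CM plane. So the remaining conditions are
$$(x\tau u_1+y\tau u_2\,.\,x\tau u_1+y\tau u_2)<0\quad\text{for all }\tau\text{ with }c_\tau\ne0.$$
These quadratic inequalities define a finite union of open intervals $\Omega\subset\PP^1(\RR)$, which contains $[1:0]$.
\end{proof}

We refer to (a), (b), (c) as the \emph{type} of $W$. In type (c), the CM fields can be listed.

\begin{cor}
Assume that $W$ has type {\rm (c)}, and let $B$ be the even Clifford algebra of $W(F)$, a totally definite quaternion algebra over $F$. The fields $K_P$, $P\in\kc$, are exactly the quadratic extensions of $F$ that embed into $B$. Each of them occurs for a dense set of planes.
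\end{cor}

\begin{proof}
Let $z$ be the Clifford product of an orthogonal basis of $W(F)$, and let $\delta$ be the determinant of the form in this basis. The pure quaternions are the elements $nz$ with $n\in W(F)$, and $(nz)^2=-\delta\,(n.n)$. For $n\ne0$ and $P=n^\perp\cap W$, this is $-\det P(F)$ up to a square. So $K_P\simeq F(nz)$. Density follows because ${\rm O}(W(F))$ is dense in ${\rm O}(W)$, both groups being generated by reflections.
\end{proof}

\subsection{Three-spaces through a given CM plane}
In this subsection we fix $P\in\kc$ and put $N=V(P)^\perp$.

\begin{cor}\label{cor:NS}
Write $W=P\oplus\RR\omega$ with $\omega\perp P$. Then $W$ has type {\rm (c)} if and only if $\omega\in N_\RR$ and $\RR\omega$ is an $F$-eigenspace. If $\omega\in N_\RR$ and the type is not {\rm (c)}, then $\kc=\{P\}$.
\end{cor}

\begin{proof}
The space $W$ is defined over $F$ if and only if $\RR\omega$ is. If this fails, then $\kc=\{P\}$ and there is nothing more to prove. So assume $\omega\in W(F)$. The condition $\omega\in N_\RR$ says that all conjugates of $\omega$ are orthogonal to all conjugates of $P$. This gives the first assertion.

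If $\omega\in N_\RR$ and there is a second CM plane, then that plane contains a vector $x+\omega$ with $x\in P(F)$. For $\tau\ne\id$ we find $0=(x+\omega.\tau x+\tau\omega)=(\omega.\tau\omega)$. So the type is (c).
\end{proof}

\begin{lem}\label{lem:small}
Assume $|\kc|\geq2$. If $d=1$, then $W$ has type {\rm (c)}. If $d=2$, then $\kc$ is infinite.
\end{lem}

\begin{proof}
For $d=1$ the space $W$ is rational, and hence a $\QQ$-eigenspace. For $d=2$, let $\tau$ be the non-trivial automorphism of $F$. Let $\langle e,u_1\rangle_\RR$ and $\langle e,u_2\rangle_\RR$ be distinct CM planes, with $e,u_1,u_2\in W(F)$, and put $c=(u_1.\tau u_2)\in F$. For $y\in F$ and $u=u_1+yu_2$ one has
$$(u.\tau u)=\Tr_{F/\QQ}(c\,\tau(y)).$$
This vanishes for $y$ in a non-zero $\QQ$-subspace of $F$. For these $y$, the plane $\langle e,u\rangle_\RR$ is an $F$-eigenspace by Lemma \ref{lem:pencil} (i). Its conjugate is negative definite if $\tau(y)$ is small.
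\end{proof}

\begin{prop}\label{prop:reflection}
Assume that $W=P+\RR v$ for a rational vector $v$ that is not orthogonal to $P$. If $d=2$, then $W$ has type {\rm (b)}. If $d\geq3$, then $|\kc|=2$.
\end{prop}

\begin{proof}
The reflection in $v$ is a rational isometry that preserves $W$ but not $P$. So $|\kc|\geq2$. As $E=\QQ\ne F$, the type is not (c). The case $d=2$ now follows from Lemma \ref{lem:small}.

Let $d\geq3$. By Proposition \ref{prop:three}, all CM planes contain a common line. It is the line $P\cap v^\perp$ in which $P$ meets its mirror image. Choose $u\in P(F)$ with $(u.v)=1$. A CM plane other than $P$ is spanned by $P\cap v^\perp$ and $zu+v$ for some $z\in F$, and
$$0=(zu+v\,.\,\tau(zu+v))=z+\tau(z)+(v.v)\quad\text{for all }\tau\ne\id.$$
So $s=z+(v.v)/2$ satisfies $\tau(s)=-s$ for all $\tau\ne\id$. Then $(2-d)s=\Tr_{F/\QQ}(s)$, so $s$ is rational and hence zero. Thus $z$ is unique.
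\end{proof}

\section{Endomorphism fields of algebraic planes}\label{sec:generic}

We keep $W$, $\Sigma$, and $E$, and we no longer assume that $W$ contains a CM plane.

\subsection{The totally real part}

\begin{prop}\label{prop:real}
There are $k$ lines in $W$, with $3\cdot2^{k-1}\leq b$, such that all but finitely many algebraic planes $P\subset W$ with $F_P\ne E$ contain one of them.
\end{prop}

\begin{proof}
Let $k_W$ be the field of definition of $W$. If $g\in G_{k_W}$, then $P_\CC$ and $gP$ are planes in the non-degenerate three-space $W_\CC$, so they are not orthogonal. By Lemma \ref{lem:conj}, $g$ fixes $F_P$. Hence $F_P\subset k_W\cap\bar\QQ$. This is a number field, so only finitely many fields $F_P$ occur.

Discard $E$ and those fields that occur for a single plane only. If $F'$ is one of the remaining fields, then $E\subsetneq F'$, so there is an element $g\in\Sigma\setminus G_{F'}$. All planes with $F_P=F'$ belong to $Z_g$. By Lemma \ref{lem:pencil} they contain a common line $L(F')$, which is unique. By the same lemma, if some $g\in\Sigma$ is non-trivial on two of the remaining fields, then their lines agree.

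Choose fields $F_1,\dots,F_k$ that give each of these lines once. We may assume $k\geq1$. Every element of $\Sigma$ is non-trivial on at most one $F_i$. Pick $g_i\in\Sigma\setminus G_{F_i}$, so that $g_i\in G_{F_j}$ for $j\ne i$. For $I\subset\{1,\dots,k\}$, let $g_I$ be the product of the $g_i$, $i\in I$, in increasing order.

If $i$ belongs to exactly one of $I$ and $I'$, then exactly one factor of $g_{I'}^{-1}g_I$ lies outside the group $G_{F_i}$. So the product lies outside $G_{F_i}$. If $I\ne I'$ both have even cardinality, there are at least two such $i$, and therefore $g_{I'}^{-1}g_I\notin\Sigma$. We obtain $2^{k-1}$ pairwise orthogonal, non-degenerate three-spaces $g_IW\subset V_\CC$.
\end{proof}

Type (b) shows that the lines cannot be omitted. We do not claim that the bound on $k$ is optimal.

\subsection{The general algebraic plane}
The algebraic planes in $W$ are the planes $P_v=W\cap v^\perp$ with $v\in V$ and $(v.v)>0$.

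\begin{prop}\label{prop:general}
Assume that $W$ is not of type {\rm (c)}. Then $K_{P_v}=E$ for all positive $v\in V$ outside a proper Zariski closed subset of $V_\CC$. These planes are dense among the planes in $W$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:real}, there are finitely many lines such that every algebraic plane with $F_P\ne E$ contains one of them. So $F_{P_v}=E$ for $v$ outside finitely many hyperplanes. It remains to bound the set of $v$ for which $K_{P_v}\not\subset\RR$.

There is an element $g\in\Sigma$ with $gW\ne W_\CC$. Otherwise $M=W_\CC$ in Lemma \ref{lem:E}, and $W$ would be an eigenspace. Let $C\subset\PP(W_\CC)$ and $C'\subset\PP(gW)$ be the smooth conics of isotropic vectors. They span these two planes. Therefore $C\cap C'$ is finite, and
$$D=\{([x],[y])\in C\times C'\mid(x.y)=0\}$$
has dimension at most one.

Suppose that $K_{P_v}\not\subset\RR$, and let $0\ne\sigma\in(P_v)_\CC$ be isotropic. By Lemma \ref{lem:conj} (i), one of $(\sigma.g\sigma)$ and $(\bar\sigma.g\sigma)$ vanishes. The rational vector $v$ is orthogonal to $\sigma$, $\bar\sigma$, and $g\sigma$. So it is orthogonal to both members of a pair in $D$. For a given pair, this is a condition of codimension two on $v$, except for the finitely many pairs with $[x]=[y]$, where the codimension is one. Hence all such $v$ lie in a closed subset of dimension at most $b-1$.

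Finally, every unit vector in $W$ is a limit of positive rational vectors outside the excluded set. This gives the density.
\end{proof}

\begin{remark}
The algebraic planes with $K_P\ne E$ can be dense as well. Suppose that $V$ contains $V_3\otimes\langle1,-1\rangle$, where $V_3=\langle1,1,1\rangle$. Put $W=V_{3,\RR}\otimes y$ with $y=(1,s)$ and $0<s<1$ transcendental. Then $W$ is not of type (c). For every rational plane $\Pi\subset V_3$, the plane $P=\Pi_\RR\otimes y$ is algebraic. A non-zero skew-adjoint endomorphism of $\Pi$ gives a non-real element of $K_P$.
\end{remark}

\section{Twistor spaces of K3 surfaces with CM}\label{sec:K3}

\subsection{From planes to fibres}
By Section \ref{sec:review}, the fibre $\kx_t$ is algebraic if and only if $P_t$ is, and then $K_t=K_{P_t}$. Every plane accounts for two points of $S^2$. So parts (i), (ii), and (iii) of Theorem \ref{thm:main} follow from Proposition \ref{prop:same}, Proposition \ref{prop:three}, and Corollary \ref{cor:NS}, respectively. The Picard number of a CM fibre is $b-2d$. Theorem \ref{thm:generic} follows from Lemma \ref{lem:E}, the observation after it, and Propositions \ref{prop:real} and \ref{prop:general}.

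From now on, $S$ is a K3 surface with CM and $V=H^2(S,\QQ)$. We denote the plane of $S$ by $P$, and put $T=V(P)$ and $N=\NS(S)_\QQ$. Then $\rho=22-2d$. To prove Theorem \ref{thm:K3}, it suffices to construct positive three-spaces containing $P$, because of the next lemma. Note that rational isometries preserve both the type and the number of CM planes.

\begin{lem}\label{lem:Kaehler}
Let $W=P\oplus\RR\omega_0$ be positive, with $\omega_0\perp P$. There is an isometry $\varphi\in{\rm O}(N)\subset{\rm O}(V)$ such that $\varphi(\omega_0)$ is a K\"ahler class. If $\omega_0\in N_\RR$, then the positive multiples of these classes are dense in the ample cone.
\end{lem}

\begin{proof}
Write $\omega_0=\omega_N+\omega_T$ with $\omega_N\in N_\RR$ and $\omega_T\in T_\RR\cap P^\perp$. Then $(\omega_N.\omega_N)\geq(\omega_0.\omega_0)>0$. The group ${\rm O}(N)$ is dense in ${\rm O}(N_\RR)$, which acts transitively on vectors of given positive square. So the positive multiples of the vectors $\varphi(\omega_N)$ approximate every class in the ample cone. If $\varphi(\omega_N)$ lies in this open cone, then $\varphi(\omega_0)=\varphi(\omega_N)+\omega_T$ lies in the positive cone and is positive on all curves. It is therefore a K\"ahler class \cite[Thm.\ 8.5.2]{HuyK3}.
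\end{proof}

\subsection{Ample classes}\label{sec:ample}
Let $\omega=\ell$ be the class of an ample line bundle, and assume $\rho<20$, so that $F\ne\QQ$. By Corollary \ref{cor:NS}, only the fibres over the two poles have CM. As this disagrees with \cite[Thm.\ 0.1]{HuyCM}, we also check it directly.

The period of any other algebraic fibre can be written as $\sigma'=x+\ell$ with $x\in P_\CC$. For $g\notin G_F$ we have $gP\perp P$, and hence
$$(g\sigma'.\overline{\sigma'})=(\ell.\ell)\ne0.$$
By Lemma \ref{lem:conj}, all these $g$ fix the endomorphism field of the fibre. They generate $G$, so this field is $\QQ$.

The gap is in \cite[Rem.\ 2.6 (ii)]{HuyCM}, which enters the main proof through \cite[Lem.\ 2.12]{HuyCM}. That remark would imply that a $\QQ$-linear endomorphism multiplying the period by a real number is self-adjoint. Its proof treats an equation with complex coefficients as if it were defined over $\QQ$.

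For a counterexample, take a positive class $\ell'=\gamma+\ell$ with $0\ne\gamma\in T$, and let $T'=\ell'^\perp\subset T\oplus\QQ\ell$. Projection identifies $T'$ with $T$ and maps $\sigma'$ into $P_\CC$. So $F$ acts on $T'$, with $\sigma'$ as an eigenvector. However, the form on $T'$ becomes
$$(x.y)+\frac{(x.\gamma)(y.\gamma)}{(\ell.\ell)},$$
and $f\in F$ is self-adjoint for it only if $f\gamma\in\QQ\gamma$, that is, only if $f\in\QQ$.

The statements on CM twistor fibres in \cite{HuyBr,Vigano} are affected in the same way. The results on jumps of the Picard number in \cite{HuyCM,Vigano} do not use this step.

\subsection{K\"ahler classes of type (c)}
We use the classification of rational quadratic forms by dimension, determinant, signature, and Hasse invariants \cite[Ch.\ IV]{Serre}. One has $V\simeq H^3\perp\langle-1\rangle^{16}$, where $H$ is the hyperbolic plane. A non-degenerate rational form in at least four variables represents every non-zero rational number that it represents over $\RR$. By induction, this gives:
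\begin{equation}\label{eqn:embed}
\text{if $U_\RR$ embeds into $N_\RR$ and $\dim N-\dim U\geq3$, then $U$ embeds into $N$.}
\end{equation}
We write $\Tr\langle a_1,\dots,a_n\rangle$ for the $\QQ$-vector space $F^n$ with the form $\Tr_{F/\QQ}(\sum a_ix_iy_i)$. Call $a\in F$ \emph{admissible} if $a>0$ and $\tau(a)<0$ for all $\tau\ne\id$. Then $\Tr\langle a\rangle$ has signature $(1,d-1)$. By Proposition \ref{prop:CM}, $T\simeq\Tr\langle a_0,a_1\rangle$ with $a_0,a_1$ admissible.

Recall that $\det\Tr\langle a\rangle=\Nm(a)\det\Tr\langle1\rangle$. Let $\beta$ be a primitive element of $F$ with minimal polynomial $f$, and put $\eta=1/f'(\beta)$. Euler's formula gives $\Tr_{F/\QQ}(\eta\beta^i)=0$ for $0\leq i\leq d-2$. So $\Tr\langle\eta\rangle$ has a totally isotropic subspace of dimension $\lfloor d/2\rfloor$.

We want to embed $\Tr\langle a\rangle$ into $N$ for an admissible $a$. The critical case is $d=7$, where the codimension is one. Trace forms of dimension $21$ in $V$ are constructed in \cite{BGS}, but here the form must contain the prescribed space $T$. We begin with the local problem. For Witt groups of local fields see \cite[Ch.\ VI]{Lam}.

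\begin{lem}\label{lem:local}
Assume that $d$ is odd. Let $p$ be a prime and $A=F\otimes\QQ_p$. There is an $a\in A^*$ such that the class $w(a)$ of $\Tr_{A/\QQ_p}\langle a_0,a_1,a\rangle$ in the Witt group of $\QQ_p$ is represented by a one-dimensional form.
\end{lem}

\begin{proof}
Over a $p$-adic field, the group $I^2$ of Witt classes of even dimension and trivial signed discriminant has order two. The trace of a finite extension of $\QQ_p$ maps the non-zero class in $I^2$ to the non-zero class $\pi\in I^2(\QQ_p)$, see \cite[Thm.\ 2.3]{Milnor}.

The signed discriminant of $w(a)$ is $\delta\,\Nm(a)$ for a constant $\delta$. If the lemma fails, then $w(a)=\langle\delta\,\Nm(a)\rangle+\pi$ for all $a$. Computing $w(1)-w(x)-w(y)+w(xy)$ gives
$$\Tr_{A/\QQ_p}\langle1,-x,-y,xy\rangle=\langle\delta\rangle\otimes\langle1,-\Nm(x)\rangle\otimes\langle1,-\Nm(y)\rangle$$
in the Witt group, for all $x,y\in A^*$.

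Suppose that $\Nm(x)$ is a square, but that $x$ is not a square in some field factor $A_v$ of $A$. Choose $y$ with Hilbert symbol $(x,y)_v=-1$ and with $y=1$ in the other factors. Then the left side is $\pi$ and the right side is zero, which is impossible. So every element of square norm is a square. As $d$ is odd, this applies to $x\,\Nm(x)$ for any $x$, and hence $A^*=\QQ_p^*A^{*2}$.

In particular, $a_1\in\lambda\eta A^{*2}$ for some $\lambda\in\QQ_p^*$. But then $w(-a_0)=\langle\lambda\rangle\otimes\Tr_{A/\QQ_p}\langle\eta\rangle$ is represented by a one-dimensional form. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:sphere}
The plane $P$ is contained in a positive three-space of type {\rm (c)} if and only if $d\leq7$.
\end{prop}

\begin{proof}
In type (c), one has $3d=\dim V(W)\leq22$. For the converse, it suffices to embed $\Tr\langle a\rangle$ into $N$ for some admissible $a$. Indeed, by Section \ref{sec:eigen} this yields a positive $F$-eigenspace $\RR\omega\subset N_\RR$, and Corollary \ref{cor:NS} applies. For $d\leq6$, every admissible $a$ will do by (\ref{eqn:embed}).

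Let $d=7$, so that $N$ has signature $(1,7)$. For every prime $p$, the form $V_{\QQ_p}$ is hyperbolic, because $\langle-1\rangle^8$ is. So $N=-T$ in the Witt group of $\QQ_p$. By Lemma \ref{lem:local} and a comparison of dimensions, there are $\alpha_p\in(F\otimes\QQ_p)^*$ and $\delta_p\in\QQ_p^*$ with
$$N_{\QQ_p}\simeq\Tr\langle\alpha_p\rangle\perp\langle\delta_p\rangle.$$

Let $\kp$ be the finite set of primes that divide $2$, the discriminant of $F$, or an entry of an integral diagonalization of $N$. By weak approximation, there is an admissible $a$ that agrees with $\alpha_p$ up to squares for all $p\in\kp$. Let $\mathfrak b$ be the part of the ideal $(a)$ that is prime to $\kp$. Dirichlet's theorem for ray classes gives a prime ideal $\mathfrak q=(x)\mathfrak b$, where $x$ is totally positive and is a square unit at all places over $\kp$. Replacing $a$ by $ax$, we may thus assume that $a$ is a unit at all finite places not over $\kp$, except $\mathfrak q$.

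Choose $\delta\in\QQ^*$ such that $U=\Tr\langle a\rangle\perp\langle\delta\rangle$ has the same determinant as $N$. Then $U$ and $N$ are isometric over $\RR$ and over $\QQ_p$ for $p\in\kp$. At the other primes, apart from the one below $\mathfrak q$, both forms are unimodular with the same determinant, and so they are isometric. At the last prime, the Hasse invariants agree by Hilbert reciprocity. Hence $U\simeq N$.
\end{proof}

\subsection{K\"ahler classes of type (b)}
Here the plan is to keep one line of $P$ fixed and to turn the other by rational similitudes. The following lemma is a special case of the known criterion for a quadratic form to be the trace of a Hermitian form, cf.\ \cite{BGS}.

\begin{lem}\label{lem:J}
Let $U=\langle c_1,\dots,c_{2n}\rangle$, $c_i\in\ZZ$, have signature $(2,2n-2)$. Let $m>0$ be square-free and divisible by all primes dividing $2c_1\cdots c_{2n}$. If $\det U=m^n$ up to squares, then $U$ has a skew-adjoint endomorphism $J$ with $J^2=-m$.
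\end{lem}

\begin{proof}
For $\lambda\in\QQ_{>0}$, the form $U_\lambda=\langle\lambda,\lambda m\rangle\perp\langle-1,-m\rangle^{n-1}$ has such an endomorphism, given on each binary summand by $(x,y)\mapsto(-my,x)$. It has the same determinant and signature as $U$. The Hasse invariants of $U$ and $U_1$ differ at an even number of primes. All of them divide $m$, so $-m$ is not a square there. By \cite[Ch.\ III, Thm.\ 4]{Serre}, there is a $\lambda$ with $(\lambda,-m)_p=-1$ at exactly these places. In particular, $\lambda>0$. Passing from $U_1$ to $U_\lambda$ multiplies the Hasse invariant by $(\lambda,-m)_p$, and so $U\simeq U_\lambda$.
\end{proof}

\begin{prop}\label{prop:circle}
Assume that $3\leq d\leq9$, or that $d=10$ and $V(\RR e)$ has determinant $-1$ for some $0\ne e\in P(F)$. Then $P$ is contained in a positive three-space of type {\rm (b)}.
\end{prop}

\begin{proof}
Choose an orthogonal basis $e,u$ of $P(F)$, with the given $e$ if $d=10$. Then $T=V_0\perp V_1$, where $V_0=V(\RR e)$ and $V_1=V(\RR u)$ have signature $(1,d-1)$. We first find a subspace $V_1\subset U\subset V_0^\perp=V_1\perp N$ of dimension at most $d+2$ to which Lemma \ref{lem:J} applies.

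For $d=10$, take $U=V_0^\perp$. It has signature $(2,10)$ and determinant $1$, and $n=6$ is even. For $d\leq9$, put $U'=V_1$ if $d$ is odd and $U'=V_1\perp\langle-1\rangle$ if $d$ is even. Then $U'$ has signature $(1,2n-2)$ for some $n$. Let $\delta>0$ be the determinant of an integral diagonalization of $U'$, and let $m$ be the product of the primes dividing $2\delta$. Put $U=U'\perp\langle m^n\delta\rangle$. The complement of $V_1$ in $U$ has signature $(1,0)$ if $d$ is odd and $(1,1)$ if $d$ is even. As $\dim N\geq4$ in the first case and $\dim N\geq6$ in the second, it embeds into $N$ by (\ref{eqn:embed}).

Let $J$ be the endomorphism of $U$ given by the lemma. The vectors $e,u,Ju$ are positive and pairwise orthogonal. Let $W$ be their real span. For $0\ne(x,y)\in\QQ^2$, the map $x+yJ$ is rational and multiplies the form on $U$ by $x^2+my^2>0$. So the conjugates of $(x+yJ)u$ are pairwise orthogonal, have the same signs as those of $u$, and are orthogonal to $V_0$. By Proposition \ref{prop:CM}, all the planes $\langle e,(x+yJ)u\rangle_\RR$ are CM planes. Thus $\kc$ is infinite. The type is not (c), because $\dim V(W)\leq2d+2<3d$.
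\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
We apply Lemma \ref{lem:Kaehler} throughout. Part (i) follows from Proposition \ref{prop:sphere} and Corollary \ref{cor:NS}, since $d\leq7$ means $\rho\geq8$.

For a very general K\"ahler class, $W$ is not defined over $F$, and so $\kc=\{P\}$. Next, choose a rational vector $v$ that is close to a K\"ahler class and not orthogonal to $P$. Then $P+\RR v$ is a positive three-space. By Proposition \ref{prop:reflection}, it gives exactly four CM fibres if $d\geq3$, and it has type (b) if $d=2$. By Lemma \ref{lem:small}, exactly four CM fibres are impossible for $d\leq2$, and type (b) is impossible for $d=1$. Together with Proposition \ref{prop:circle}, this proves (ii) and (iii).

Finally, let $F\subset\RR$ be totally real of degree ten. The form $\Tr\langle\eta\rangle$ is hyperbolic. So it has determinant $-1$, and $\eta$ is negative at five real places. The signs of $\eta$ therefore differ from the admissible ones at an even number of places. The rational points of the norm one torus of $F$ are dense in its real points \cite[Thm.\ 7.7]{PR}. Hence there is an admissible $a=\eta x$ with $\Nm(x)=1$, and $\Tr\langle a\rangle$ has determinant $-1$.

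For any form $U$ of signature $(1,9)$ and determinant $-1$, the form $U\perp U$ has determinant $1$ and Hasse invariants $(-1,-1)_p$. So it does not depend on $U$. Comparing $\Tr\langle a\rangle$ with $H\perp\langle-1\rangle^8$ gives $V\simeq\Tr\langle a,a\rangle\perp H$. By Proposition \ref{prop:CM}, the first summand defines a CM plane with field $F$. By the surjectivity of the period map, it is the plane of a K3 surface. Proposition \ref{prop:circle} applies to this surface.
\end{proof}

\subsection{Fibres defined over number fields}
A projective K3 surface with CM is defined over $\bar\QQ$ by \cite[Thm.\ 4]{PSS}. Conversely, a K3 surface over $\bar\QQ$ whose period point has algebraic coordinates has CM by \cite{Tretkoff}. As in \cite{HuyCM}, these two facts give the Hodge theory an arithmetic meaning.

\begin{cor}
Let $S$ be a K3 surface with CM, and let $\omega$ be a K\"ahler class with algebraic coordinates. Then the algebraic twistor fibres that are defined over $\bar\QQ$ are exactly those with CM. In particular, all algebraic fibres are defined over $\bar\QQ$ if and only if a multiple of $\omega$ satisfies {\rm (\ref{eqn:omega})}. Such a class $\omega$ exists if and only if $\rho(S)\geq8$.
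\end{cor}

\begin{proof}
The space $W$ is defined over $\bar\QQ$. So are the planes $P_v$ for positive $v\in V$, and their isotropic lines. Now apply the two results just quoted, together with Theorems \ref{thm:main} and \ref{thm:K3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} E.\ Bayer-Fluckiger, B.\ van Geemen, M.\ Sch\"utt, \emph{K3 surfaces with real or complex multiplication}, arXiv:2401.04072.

\bibitem{BGS2} E.\ Bayer-Fluckiger, B.\ van Geemen, M.\ Sch\"utt, \emph{Non-projective K3 surfaces with real or Salem multiplication}, arXiv:2511.19970.

\bibitem{vG} B.\ van Geemen, \emph{Real multiplication on K3 surfaces and Kuga--Satake varieties}, Michigan Math.\ J.\ 56 (2008), 375--399.

\bibitem{HKLR} N.\ Hitchin, A.\ Karlhede, U.\ Lindstr\"om, M.\ Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm.\ Math.\ Phys.\ 108 (1987), 535--589.

\bibitem{HuyInv} D.\ Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent.\ Math.\ 135 (1999), 63--113. Erratum: Invent.\ Math.\ 152 (2003), 209--212.

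\bibitem{HuyK3} D.\ Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Stud.\ Adv.\ Math.\ 158, Cambridge Univ.\ Press, 2016.

\bibitem{HuyCM} D.\ Huybrechts, \emph{Complex multiplication in twistor spaces}, arXiv:1910.13788. Numbering refers to the arXiv version.

\bibitem{HuyBr} D.\ Huybrechts, \emph{Brilliant families of K3 surfaces: Twistor spaces, Brauer groups, and Noether--Lefschetz loci}, Ann.\ Fac.\ Sci.\ Toulouse Math.\ 32 (2023), 397--421.

\bibitem{Lam} T.\ Y.\ Lam, \emph{Introduction to quadratic forms over fields}, Grad.\ Stud.\ Math.\ 67, Amer.\ Math.\ Soc., 2005.

\bibitem{Milnor} J.\ Milnor, \emph{On isometries of inner product spaces}, Invent.\ Math.\ 8 (1969), 83--97.

\bibitem{PSS} I.\ Piatetski-Shapiro, I.\ Shafarevich, \emph{The arithmetic of surfaces of type K3}, Trudy Mat.\ Inst.\ Steklov.\ 132 (1973), 44--54.

\bibitem{PR} V.\ Platonov, A.\ Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

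\bibitem{Schlickewei} U.\ Schlickewei, \emph{Hodge classes on self-products of K3 surfaces}, Bonner Math.\ Schriften 395, 2009.

\bibitem{Serre} J.-P.\ Serre, \emph{A course in arithmetic}, Grad.\ Texts in Math.\ 7, Springer, 1973.

\bibitem{Tretkoff} P.\ Tretkoff, \emph{K3 surfaces with algebraic period ratios have complex multiplication}, Int.\ J.\ Number Theory 11 (2015), 1709--1724.

\bibitem{Vigano} F.\ Vigan\`o, \emph{Complex multiplication and Noether--Lefschetz loci of the twistor space of a K3 surface}, arXiv:2102.07285.

\bibitem{Zarhin} Yu.\ Zarhin, \emph{Hodge groups of K3 surfaces}, J.\ Reine Angew.\ Math.\ 341 (1983), 193--220.

\end{thebibliography}

\end{document}
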